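# The dilute Kondo chain: ferromagnetic threshold and spinless polaron gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain rigorous asymptotics for the ground state of the spin-1/2 Kondo chain as the conduction-electron density ρ tends to zero, with the thermodynamic limit taken first. There is a sharp threshold $J=g_c t\rho^2$, with $8\pi^2/3\le g_c\le4\pi^2$. For all bounded couplings above it, the localized spins become fully aligned over any fixed number of interelectron spacings. The electrons then form a spinless Fermi gas of spin polarons, whose mass and momentum distribution we give in closed form. Below the threshold this alignment is lost, and the total spin falls short of the ferromagnetic value by an extensive amount.

---

In heavy-fermion compounds, the conduction electrons both screen the $f$ moments and mediate the interaction that orders them. The outcome depends strongly on the number of carriers. When carriers are scarce, each has many moments to screen, and its motion tends to align them. The Kondo lattice model is the simplest model containing this competition [1].

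For the chain away from half filling, simulations find a paramagnet at weak coupling and a ferromagnet (FM) at strong coupling [2]. Moukouri and Caron [3] confirmed this at $\rho=0.7$ on up to 75 sites. They also saw the singularity of the momentum distribution move from $\pi\rho/2$ to $\pi\rho$ in the FM, as for spinless fermions. The phase boundary has since been mapped numerically [4], and described by bosonization with a length fitted to such data [5]. Analytic proofs of ferromagnetism use the strong-coupling expansion [6], an added infinite repulsion [7], or a single electron [8].

The last result is the closest to ours. Sigrist, Tsunetsugu and Ueda showed that one electron polarizes the chain at any coupling, forming the spin polaron of Shastry and Mattis [9]. The dilute FM is therefore pictured as a polaron gas [5,10]. However, a one-electron theorem does not cover positive density, where the Pauli principle opposes polarization. We derive the polaron gas at positive density and locate the coupling at which it breaks down. With unit hopping, the Hamiltonian is

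$$H=-\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+{\rm h.c.})+J\sum_x{\bf S}_x\cdot{\bf s}_x,\qquad 0<J\le J_{\max}.\tag{1}$$

There are $N$ electrons on an open chain of $L$ sites, and $J_{\max}$ is arbitrary. All limits refer to any sequence of ground states with $N\to\infty$ and $\rho=N/L\to0$. This includes taking $L\to\infty$ first. Constants in $O(\cdot)$ and $\lesssim$ depend only on $J_{\max}$, and on $g$ below when it is held finite. We put

$$g=J/\rho^2,\qquad K=\pi\rho,\qquad C(r)=L^{-1}\sum_x\langle{\bf S}_x\cdot{\bf S}_{x+r}\rangle .$$

The ground-state energy is $E_0$, and $n(k)$ is the momentum distribution summed over spin.

The polaron is described by a parameter $s\in(0,1)$, fixed by the first of the relations

$$J=\frac{8s^2}{(1-s)(1+s)^2},\quad \epsilon=\frac{4s^2}{1-s^2},\quad \frac1Z=1+\frac{s(1+s^2)}2,\quad p=\frac{Z(1+s)^2}2 .\tag{2}$$

The threshold is defined by a classical problem. For a unit vector field ${\bf\Omega}$ on $[0,N]$, let $\lambda_1\le\lambda_2\le\dots$ be the Dirichlet eigenvalues of $-d^2/d\xi^2+h(1+{\bf\Omega}\cdot\boldsymbol\sigma)$, where $h=g/4$. Set

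$$e(g)=\lim_{N\to\infty}\frac1N\inf_{\bf\Omega}\sum_{j\le N}\lambda_j,\qquad g_c=\inf\{g:\ e(g)=\pi^2/3\}.\tag{3}$$

The limit exists by subadditivity. The function $e$ is nondecreasing, concave and at most $\pi^2/3$. We prove four statements.

**(A)** If $g\to\infty$, which includes every fixed $J$, then

$$E_0/N=-2+J/4-\epsilon+Z\pi^2\rho^2/3+o(\rho^2).\tag{4}$$

If $g$ has a finite positive limit, then

$$E_0/N=-2-J/4+e(g)\rho^2+o(\rho^2).\tag{5}$$

**(B)** $8\pi^2/3\le g_c\le4\pi^2$.

**(C)** Suppose $\liminf g>g_c$. For every fixed $R$, $C(r)\to1/4$ uniformly in $1\le r\le R/\rho$. The on-site correlation per electron is $1/4-p+o(1)$, and

$$\int_{-R}^R\big|\,n(\pi\rho q)-Z\,{\bf 1}_{|q|<1}\big|\,dq\to0 .\tag{6}$$

**(D)** If $g$ has a limit in $(0,g_c)$, the first assertion of (C) fails for large $R$, and the total spin obeys $\limsup S/L<1/2$.

Passing to subsequences, we may assume that $g$ converges, possibly to infinity.

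We begin with the energy for $g\to\infty$. Single out one electron and freeze the positions of the others. The wave function is then a function $\psi(x)$ with values in the space of all spins. We extend it by zero and place idle up spins outside the chain. Quadratic quantities that are summed over $x$ are understood to be summed also over the frozen positions and the choice of electron. Thus $\|\psi\|^2=N$.

Let $P_x$ project on the singlet of the chosen electron with the localized spin at $x$, and put $(P\psi)(x)=P_x\psi(x)$. Then

$${\cal E}:=\langle H\rangle-N(-2+J/4-\epsilon)=\langle\psi,(-\Delta+\epsilon-JP)\psi\rangle .\tag{7}$$

Let $w$ be the kernel of $\epsilon(-\Delta+\epsilon)^{-1}$, and write $s=\tanh(\kappa/2)$. One has

$$w(r)=se^{-\kappa|r|},\quad \sum w=1,\quad \sum w^2=\frac1Z-1,\quad J(1+s)=2\epsilon,\quad \frac Zp=\frac{J^2}{2\epsilon^2}.\tag{8}$$

The polaron size is $b=\lceil1/\kappa\rceil$. Both $J$ and $\epsilon$ are of order $\kappa^2$, so $\rho/\kappa\to0$.

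If $T_{xy}$ exchanges two localized spins, with $T_{xx}=1$, then

$$2P_xP_y=(1+\delta_{xy})T_{xy}P_y .\tag{9}$$

Put $\phi=P\psi$, $\alpha(x)=\|\phi(x)\|$ and $d(x,y)=\|\phi(x)-T_{xy}\phi(y)\|$. Let $\hat d$ be the same distance for the unit vectors $\phi/\alpha$, so that $d^2=(\alpha(x)-\alpha(y))^2+\alpha(x)\alpha(y)\hat d^2$. By (9),

$${\rm Re}\langle\phi(x),\phi(y)\rangle=\tfrac14(1+\delta_{xy})\big[\alpha(x)^2+\alpha(y)^2-d(x,y)^2\big].\tag{10}$$

We complete the square in (7), as in the Birman–Schwinger principle. With $\chi=\psi-(J/\epsilon)\,w*\phi$,

$$\begin{aligned}{\cal E}&=\langle\chi,(-\Delta+\epsilon)\chi\rangle+J\|\phi\|^2-\frac{J^2}{\epsilon}\langle\phi,w*\phi\rangle\\ &=\langle\chi,(-\Delta+\epsilon)\chi\rangle+\frac{J^2}{4\epsilon}\sum_{x,y}w(x-y)\,d(x,y)^2 .\end{aligned}\tag{11}$$

Define $\bar\alpha=w*\alpha$ and $u=\bar\alpha/\sqrt p$. Fourier transformation gives

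$$\tfrac12\sum_{x,y} w(x-y)(\alpha(x)-\alpha(y))^2=\|\nabla\bar\alpha\|^2/\epsilon+\|\alpha-\bar\alpha\|^2 .$$

Hence, exactly and for every state,

$${\cal E}=Z\|\nabla u\|^2+{\cal X},\tag{12}$$

$${\cal X}=\langle\chi,(-\Delta+\epsilon)\chi\rangle+\frac{J^2}{2\epsilon}\|\alpha-\bar\alpha\|^2+\frac{J^2}{4\epsilon}\sum_{x,y}w(x-y)\alpha(x)\alpha(y)\hat d(x,y)^2 .$$

An upper bound on $E_0$ comes from polarons that stay apart. With all localized spins up, the operator $2^{-1/2}\sum_xw(x-y)(c^\dagger_{x\downarrow}-c^\dagger_{x\uparrow}S_y^-)$ creates a polaron at $y$. By (9), a plane wave of these has squared norm $(\hat w^2+\sum w^2)/2$ and ${\cal E}=J(\hat w+s)(1-\hat w)/4$, where $\hat w=\epsilon/(\epsilon+2-2\cos k)$. The ratio is $Zk^2(1+o(1))$ for $k\ll\kappa$.

Put $m$ polarons in $m/\rho$ sites with amplitude $\Theta(\rho y_1,\dots,\rho y_m)$. Here $\Theta$ is smooth, normalized and compactly supported in $0<\xi_1<\dots<\xi_m<m$. Replace $w$ by $(w-w(r_0))_+$, where $\rho r_0$ is a constant so small that the clouds cannot meet or leave the box. The norm and energy are then those of independent polarons.

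By (11), ${\cal E}^{1/2}$ is a seminorm. The truncation changes it by $O(\kappa(1+\kappa r_0)e^{-\kappa r_0})=o(\rho)$ times the norm. The infimum of $\int|\nabla\Theta|^2$ is $\pi^2\sum_{j\le m}j^2/m^2$. We fill the chain with boxes of $m$ or $m+1$ polarons and let $m\to\infty$ last. Every ground state therefore obeys

$${\cal E}\le N\,[ZK^2/3+o(\rho^2)].\tag{13}$$

We call any state satisfying (13) an *almost ground state*.

The lower bound requires control of $D(r)=\sum_xd(x,x+r)^2$ beyond the polaron size. We claim that

$$\sqrt{D(r)}\le|r|\big[\|\nabla\bar\alpha\|+O(\sqrt{\cal X})\big],\qquad|r|>2b .\tag{14}$$

The argument adapts the path estimates used for exclusion processes [11]. Take sites $x_0<\dots<x_m$ and any vectors $v_j$, and abbreviate $T_{x_jx_k}$ to $T_{jk}$. Let $B$ be the sum of $\|v_j-T_{jk}v_k\|$ over $k-j=1,2$. Put $V_j=T_{01}\cdots T_{j-1,j}v_j$ and $\Pi=T_{12}\cdots T_{m-1,m}$. Then

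$$\|V_j-V_{j+1}\|=\|v_j-T_{j,j+1}v_{j+1}\|,\qquad \|V_{j-1}-T_{j,j+1}V_{j+1}\|=\|v_{j-1}-T_{j-1,j+1}v_{j+1}\| .$$

Telescoping shows that $\|V_0-V_m\|$, $\|V_1-V_m\|$ and $\|V_1-\Pi V_m\|$ are each at most $B$. Since $T_{0m}=\Pi^{-1}T_{01}\Pi$,

$$\|v_0-T_{0m}v_m\|=\|\Pi V_0-V_m\|\le3B .$$

Apply this to the unit vectors $\phi(x_j)/\alpha(x_j)$, after shrinking $\phi(x_0)$ and $\phi(x_m)$ to the length $\min_j\alpha(x_j)$. The shrinking costs at most the variation of $\alpha$ along the path, so

$$d(x_0,x_m)\le\sum_j|\alpha(x_{j+1})-\alpha(x_j)|+3\sum_{k-j=1,2}\sqrt{\alpha(x_j)\alpha(x_k)}\;\hat d(x_j,x_k).$$

If the minimum vanishes, the first sum alone suffices.

Now set $x_j=x+a_j$, with $a_0=0$ and $a_m=r$. Tile $\{1,\dots,r-1\}$ by at least two intervals of $b$ to $2b$ sites, and choose one intermediate $a_j$ uniformly and independently in each. Then $m\lesssim\kappa r$. Every difference $a_k-a_j$ that occurs is at most $6b$ and takes each value with probability at most $1/b$. Its law is therefore $\lesssim w$. Take the $\ell^2$ norm in $x$, average over the $a_j$, and use

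$$\|\alpha(\cdot+a)-\alpha\|\le a\|\nabla\bar\alpha\|+2\|\alpha-\bar\alpha\| .$$

By (12), each step contributes an error $O(\sqrt{\cal X}/\kappa)$, which proves (14). Using (11) for $|r|\le2b$, we also obtain

$$\sum_r(w*w)(r)D(r)\lesssim{\cal E}/\kappa^2 .\tag{15}$$

Next we show that $u$ approximates $\|\psi(x)\|$ and nearly vanishes at the other electrons. Errors are measured by

$$\eta(x)=\|\chi(x)\|^2+\sum_{y,y'}w(x-y)w(x-y')\,d(y,y')^2 .$$

Cut the line into intervals $I$ of $b$ sites. On each, the second term varies by a bounded factor, and the first is $\lesssim\sum_I(\|\chi\|^2/b+b\|\nabla\chi\|^2)$. By (11) and (15),

$$\sum_I\max_I\eta\lesssim{\cal E}/\kappa,\qquad\sum_x\eta(x)\lesssim{\cal E}/\kappa^2 .\tag{16}$$

Equation (10) gives

$$\|(w*\phi)(x)\|^2=\tfrac12\Big[\bar\alpha(x)^2+\sum_yw(x-y)^2\alpha(y)^2\Big]+O(\eta(x)).$$

Since $\sum_yw(x-y)(\alpha(y)-\bar\alpha(x))^2\le\eta(x)$, the square root of the bracket is $\bar\alpha/\sqrt Z+O(\sqrt\eta)$. Therefore

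$$\|\psi(x)\|=u(x)+O(\sqrt{\eta(x)}),\qquad|u(x+1)-u(x)|\lesssim\sqrt{\eta(x)} .\tag{17}$$

The second bound follows from $w(r+1)\lesssim w(r)$.

For a site $z$, consider $O_z=2\sum_yw(z-y)P_y$. By (9),

$$O_z\psi(z)=\psi(z)+\frac J\epsilon\sum_yw(z-y)^2\phi(y)+O(\sqrt{\eta(z)}).$$

By (10), the overlap of the middle term with $(w*\phi)(z)$ has real part at least $-O(\eta(z))$. Thus

$$\langle\psi(z),O_z\psi(z)\rangle\ge\|\psi(z)\|^2-O\big(\sqrt{\eta(z)}\,\|\psi(z)\|+\eta(z)\big).$$

If another electron occupies $z$, the two electrons form a singlet, and the left side equals $\|\psi(z)\|^2/2$. Hence

$$u(z)\lesssim\sqrt{\eta(z)}\quad\text{at every site occupied by another electron.}\tag{18}$$

We can now apply the Pauli principle through Girardeau's sign mapping, which also underlies the theory of dilute one-dimensional gases [12]. For real $\xi_i$ with nearest integers $x_i$, define from the full wave function

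$$F(\xi_1,\dots,\xi_N)=\prod_{i<j}{\rm sgn}(\xi_j-\xi_i)\;\|\Psi(x_1,\dots,x_N)\| .$$

This is a normalized state of spinless fermions in an interval of length $L$. Its momentum density is at most $L/2\pi$. The total expectation of $\min(k^2,K^2)$ is therefore at least $NK^2/3$, as in Ref. [13].

As a function of one coordinate, $F$ changes sign only at the other coordinates $\xi_j$. Let $\tilde u$ be the linear interpolation of $u$, and put

$$\beta(\xi)=\max_j\,\tilde u(\xi_j)\,(1-\rho|\xi-\xi_j|)_+ .$$

By (16)–(18), $\|\beta'\|^2+\rho^2\|\beta\|^2\lesssim\rho{\cal E}/\kappa$. The function $(\tilde u-\beta)_+$ vanishes at every $\xi_j$. Giving it the sign pattern of $F$ thus produces a continuous function $U$, and

$$K\sqrt{N/3}\le\|U'\|+K\|F-U\|\le\|\nabla u\|+O\big(\sqrt{\rho{\cal E}/\kappa}\big).$$

Combining this with (12) and (13), every almost ground state satisfies

$$\|\nabla u\|^2=NK^2/3+o(N\rho^2),\qquad{\cal X}=o(N\rho^2).\tag{19}$$

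This proves (4).

We pass to the energy at finite $g$. For the upper bound in (5), take a nearly optimal smooth texture and smooth orbitals in a box with a fixed number of electrons. Sample them on the lattice, put the localized spins in the product state along ${\bf\Omega}$, and repeat the box.

For the lower bound, note that $\|\nabla\psi\|^2=O(N\rho^2)$, because the exchange energy is of this order. Cut the chain into blocks of $\ell$ to $2\ell$ sites, with $1\ll\ell\ll1/\rho$. Replacing ${\bf S}_x$ by its block average has no effect when $\psi$ is constant on blocks. In general it changes the energy by $O(J\ell\|\psi\|\|\nabla\psi\|)=o(N\rho^2)$.

Now measure the total spin $j$ of each block, and its direction with spin coherent states. The measured unit vector has operator mean ${\bf S}_{\rm block}/(j+1)$ [14]. Reversing it at random, with a $j$-dependent probability, gives a unit vector ${\bf\Omega}$ with mean $2{\bf S}_{\rm block}/(\ell'+2)$, where $\ell'$ is the block length. As an operator identity, this also holds in correlations with the electrons and with other blocks.

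Given ${\bf\Omega}$, the electrons have a one-body density matrix between 0 and 1. We carry it to the continuum by linear interpolation. This map is a contraction, preserves the kinetic energy, and moves a function by at most the norm of its gradient. In units of $1/\rho$, we obtain a random pair $({\bf\Omega},\gamma)$ with $0\le\gamma\le1$, mean trace $N-o(N)$ and mean kinetic energy $O(N)$, such that

$$\frac{E_0+N(2+J/4)}{\rho^2}=\mathbb E\,{\rm Tr}\,\gamma\Big[-\frac{d^2}{d\xi^2}+h(1+{\bf\Omega}\cdot\boldsymbol\sigma)\Big]+o(N).\tag{20}$$

The trace is at least $\sum_{j\le N}\lambda_j-\lambda_N(N-{\rm Tr}\,\gamma)$, and $\lambda_N$ is bounded. This proves (5).

The lower bound on $g_c$ comes from the familiar spiral states of classical spins [15]. Let $e_F(g)\le\pi^2/3$ be the energy of the uniform texture. Its Fermi momenta satisfy $k_1+k_2=\pi$. For $g\ge2\pi^2$ one has $k_2=0$ and $e_F=\pi^2/3$, while otherwise $k_1^2-k_2^2=2h$.

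A planar spiral of wave number $q$ has bands $k^2+q^2/4+h\mp\sqrt{h^2+q^2k^2}$. Filling them up to $k_1$ and $k_2$ gives

$$e\le e_F+q^2\Big[\frac14-\frac{k_1^3-k_2^3}{6\pi h}\Big]+O(q^4).$$

For $k_2>0$, the fraction equals $(k_1^2+k_1k_2+k_2^2)/3\pi^2>1/4$. For $k_2=0$, it exceeds $1/4$ when $g<8\pi^2/3$. Thus $g_c\ge8\pi^2/3$. Together with the definition of $g_c$, this also shows that

$$e(g)<e_F(g)\qquad(0<g<g_c).\tag{21}$$

The upper bound on $g_c$ requires a comparison with all textures. Let ${\cal H}={\cal H}_0+h\,{\bf\Omega}\cdot\boldsymbol\sigma$, where ${\cal H}_0=-d^2/d\xi^2$ on $[0,N]$. We show that, uniformly in ${\bf\Omega}$, the sum of the moduli of its negative eigenvalues obeys

$${\rm Tr}\,{\cal H}_-\le\frac{2}{3\pi}h^{3/2}N+o(N).\tag{22}$$

Let ${\cal D}(y)=\det[({\cal H}-iy)({\cal H}_0-iy)^{-1}]$. First restrict to finitely many Dirichlet modes, keeping both spin components, so that the perturbation is traceless. The identity $|\lambda|=(2/\pi)\int_0^\infty\ln|1+i\lambda/y|\,dy$ then gives

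$${\rm Tr}\,{\cal H}_-=\frac1\pi\int_0^\infty\ln|{\cal D}(y)|\,dy .$$

The integrand is at most half the squared Hilbert–Schmidt norm of $h({\cal H}_0-iy)^{-1}$. This is integrable in $y$ and is $O(Ny^{-3/2})$. By Fatou's lemma, the formula survives as an upper bound when the restriction is removed.

The Gelfand–Yaglom formula [16] states that ${\cal D}=\det Y(N)/\det Y_0(N)$. Here the $2\times2$ matrix $Y$ solves $Y''=(h\,{\bf\Omega}\cdot\boldsymbol\sigma-iy)Y$ with $Y(0)=0$ and $Y'(0)=1$, and $Y_0$ is the solution for $h=0$. With $\Lambda=(h^2+y^2)^{1/2}$, the matrix ${\cal U}=(h\,{\bf\Omega}\cdot\boldsymbol\sigma-iy)/\Lambda$ is unitary, and

$$\frac d{d\xi}\begin{pmatrix}\sqrt\Lambda\,Y\\ Y'\end{pmatrix}=\sqrt\Lambda\begin{pmatrix}0&1\\{\cal U}&0\end{pmatrix}\begin{pmatrix}\sqrt\Lambda\,Y\\ Y'\end{pmatrix}.$$

The two largest eigenvalues of the Hermitian part of this generator are ${\rm Re}\sqrt{\pm h-iy}$, *whatever the direction of* ${\bf\Omega}$. Their sum bounds the growth rate of the area spanned by the two columns, and this area is at least $\Lambda|\det Y|$. Also $\det Y_0(N)=\sinh^2(N\sqrt{-iy})/(-iy)$. Uniformly on bounded intervals of $y$, therefore,

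$$\ln|{\cal D}(y)|\le N\,{\rm Re}\big[\sqrt{h-iy}+\sqrt{-h-iy}-2\sqrt{-iy}\big]+O(1).$$

The real part integrates over $y>0$ to $\frac23h^{3/2}$. Large $y$ is controlled by the bound $O(Ny^{-3/2})$, and (22) follows. At $h=\pi^2$ it gives $e\ge h-\frac2{3\pi}h^{3/2}=\pi^2/3$. Hence $g_c\le4\pi^2$, and (B) is proved.

We now study the magnetic correlations, starting with an almost ground state at $g\to\infty$. Equations (12), (16) and (17) give $\|\phi\|^2=pN+o(N)$. Define

$$\Gamma(r)=1-\frac{D(r)}{2\|\phi\|^2},\qquad n_\phi(k)=\frac2{pL}\Big\|\sum_xe^{-ikx}\phi(x)\Big\|^2 .$$

By (10), the even part of $n_\phi$ is $\rho(1+o(1))\sum_r(1+\delta_{r0})\Gamma(r)\cos kr$. By (14) and (19),

$$1-\tfrac16K^2r^2(1+o(1))\le\Gamma(r)\le1\qquad(|r|>2b).$$

Since $|\Gamma|\le1$, the function $\Gamma(\lfloor t/K\rfloor)$ converges weakly along a subsequence. By Bochner's theorem the limit is $\int\cos(qt)\,\nu(dq)$, where $\nu$ is the vague limit of the even part of $\frac12n_\phi(Kq)\,dq$. The limit lies between $1-t^2/6$ and 1. Thus $\nu$ is a probability measure, with

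$$\int q^2\,\nu(dq)\le1/3 .\tag{23}$$

To identify $\nu$, we show that polarons obey a spinless exclusion principle in any spin background. Regard $P_x=\frac14-\frac12{\bf S}_x\cdot\boldsymbol\sigma$ as a $2\times2$ matrix. For $f$ supported in the chain, define the spinor operator

$$a(f)=2\sqrt Z\sum_x\bar f(x)\,P_x\,(w*c)(x).$$

It is a finite sum of fermion operators whose coefficients each involve one component of the localized spins, and hence commute. Therefore $\|a_\sigma(f)\|\lesssim\|f\|$.

One has $\sum_\sigma\|a_\sigma(f)\Psi\|^2=\|\sum_x\bar f(x)A(x)\|^2$, where $A=2\sqrt Z\,P(w*\psi)$, restricted to the chain. Insert $\psi=\chi+(J/\epsilon)w*\phi$, and use (8), (9) and (15). This gives

$$\|A-\sqrt{2/p}\;\phi\|^2\lesssim{\cal E}/\kappa^2=o(N).\tag{24}$$

Spins at different sites commute, so

$$\{a_\sigma(f),a^\dagger_{\sigma'}(f)\}=4Z\sum_{x,x'}\bar f(x)f(x')\,(w*w)(x-x')\,(P_xP_{x'})_{\sigma\sigma'}+{\cal R}_{\sigma\sigma'} .\tag{25}$$

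The remainder comes from the commutators at $x=x'$. It obeys $\|{\cal R}\Psi\|\lesssim\sum_x|f(x)|^2\|(w*c)(x)\Psi\|$, and the mean of the last norm over the chain is at most $\sqrt\rho$.

Now ${\rm tr}\,P_xP_{x'}=(1+\delta_{xx'})T_{xx'}/4$, and $Z(1+\delta_{r0})(w*w)(r)$ sums to one. The spinor trace of the main term in (25) is therefore at most $\|f\|^2$. For plane waves we find

$$n_A(k):=L^{-1}\Big\|\sum_xe^{-ikx}A(x)\Big\|^2\le1+O(\sqrt\rho).$$

By (24), $\nu\le dq/2$. The only such probability measure satisfying (23) is the uniform one on $[-1,1]$. The upper bound on $n_A$ turns weak convergence into strong convergence:

$$n_A(Kq),\ n_\phi(Kq)\to{\bf 1}_{|q|<1}\quad\text{locally in }L^1 .\tag{26}$$

This saturation forces the spins to align. Take $f(r)=\sin(Kr)/(\pi r\sqrt\rho)$, so that $\|f\|=1$. Let $f_y$ be its translate by $y$, restricted to the chain, and let an overline denote $L^{-1}\sum_{y\in\mathbb Z}$. By (26), $\overline{\|a(f_y)\Psi\|^2}\to1$. The trace of (25) then gives $\overline{\|a^\dagger(f_y)\Psi\|^2}\to0$.

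We evaluate $W=\overline{\|P_y\,a(f_y)\Psi\|^2}$ in two ways. First, by the Schwarz inequality, (24) and (26),

$$W=\frac{\|P(f*A)\|^2}L\ge\frac{|\langle\phi,f*A\rangle|^2}{L\|\phi\|^2}=\frac12+o(1).\tag{27}$$

Second, write $W$ as the mean of $\sum_{\sigma\sigma'}\langle a^\dagger_\sigma(P_y)_{\sigma\sigma'}a_{\sigma'}\rangle$. Moving $P_y$ to the left costs $O(f(0))=O(\sqrt\rho)$. Since $a^\dagger(f_y)\Psi$ is negligible, we may replace $a^\dagger a$ by the anticommutator (25). For $y\ne x,x'$, Eq. (9) gives

$${\rm tr}\,P_yP_xP_{x'}=\tfrac18(1+\delta_{xx'})\,T_{xx'}T_{yx'} .$$

The terms with $y=x$ or $y=x'$ have weight $O(\rho)$. Replacing $f(x-y)$ by $f(x'-y)$ costs $O(\rho/\kappa)$, because $\|f(\cdot+r)-f\|\le K|r|$. Up to $o(1)$, then, $2W$ is the average of ${\rm Re}\langle T_{xx'}T_{yx'}\rangle$ with the probability weights

$$L^{-1}Z(1+\delta_{xx'})(w*w)(x-x')\,f(x'-y)^2,\qquad1\le x'\le L .$$

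The Hermitian part of a three-cycle equals 1 on total spin 3/2 and $-1/2$ on total spin 1/2. Hence $1-T_{yx'}\le\frac43(1-{\rm Re}\,T_{xx'}T_{yx'})$, which also holds for $x=x'$. Comparison with (27) yields

$$L^{-1}\sum_{x=1}^L\sum_rf(r)^2\,\langle1-T_{x,x+r}\rangle\to0 .\tag{28}$$

Let $\theta(r)^2=L^{-1}\sum_{x\in\mathbb Z}\|(1-T_{x,x+r})\Psi\|^2$. For $r\ne0$ this equals $1-4C(r)+O(|r|/L)$. Since $f(r)^2\gtrsim\rho$ for $|r|\le1/K$, Eq. (28) makes $\theta$ vanish in mean square on that interval.

The identity $T_{xz}=T_{xy}T_{yz}T_{xy}$ gives $\theta(r+r')\le2\theta(r)+\theta(r')$. Averaging over the intermediate point shows that $\theta\to0$ uniformly for $|r|\le1/(2K)$. Iteration extends this to $|r|\le R/\rho$. This is the first assertion of (C) for $g\to\infty$.

A finite limit $g>g_c$ reduces to the same case. Let $Q=\frac14+N^{-1}\sum_x\langle{\bf S}_x\cdot{\bf s}_x\rangle$. Use the ground state as a trial state at a fixed smaller value of $g$, still above $g_c$. Since $e$ is constant there, (5) gives $Q\le o(1)$.

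Choose $g'\to\infty$ so slowly that $g'\max(Q,0)\to0$ and $g'^{3/2}\rho\to0$. At $J'=g'\rho^2$, Eq. (2) gives $J'/4-\epsilon=-J'/4+o(\rho^2)$ and $Z\to1$. The original state thus satisfies (13) at the coupling $J'$, and all our conclusions about almost ground states apply to it. The values of $Z$ and $p$ at $J$ and at $J'$ have the same limits.

For $g<g_c$ we return to (20). Cut $[0,N]$ into cells of length $R$, let $\bar{\bf\Omega}$ be the cell average, and put

$$v^2=N^{-1}\,\mathbb E\int|{\bf\Omega}-\bar{\bf\Omega}|^2 .$$

The Lieb–Thirring inequality [17] bounds the integral of the cubed density by a constant times the kinetic energy. By Hölder's inequality, replacing ${\bf\Omega}$ by $\bar{\bf\Omega}$ in (20) therefore costs $O(Nv)$.

Impose Neumann conditions between the cells. At chemical potential $\mu$, each cell has grand potential at least

$$-\frac{2R}{3\pi}\sum_\pm\big(\mu-h\pm h|\bar{\bf\Omega}|\big)_+^{3/2}-O(1).$$

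By convexity this is lowest at $|\bar{\bf\Omega}|=1$. Taking for $\mu$ the chemical potential of the uniform texture, we obtain

$$e(g)\ge e_F(g)-O(1/R)-O(v)-o(1).$$

By (21), $v$ stays bounded away from zero once $R$ is large.

Up to $o(1)$, $(1-v^2)/4$ is the average of $\langle{\bf S}_x\cdot{\bf S}_y\rangle$ over pairs in a common cell. So $C(r)$ cannot tend uniformly to $1/4$. The triangle inequality for the cell spins gives $S/L\le\frac12\sqrt{1-v^2}+o(1)$, since the electrons contribute only $O(N)$. This proves (D). In particular, the ground state does not have the FM spin $(L-N)/2$.

Above the threshold, the on-site correlation follows from ${\bf S}_x\cdot{\bf s}=\frac14-P_x$ and $\|\phi\|^2=pN+o(N)$. It equals $\frac14-p+o(1)$ per electron. Its limit is $-1/4$ at small $J$, where the singlet is spread over a large polaron, and approaches the on-site singlet value $-3/4$ at large $J$.

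The momentum distribution is $n(k)=L^{-1}\|\sum_xe^{-ikx}\psi(x)\|^2$. We have $\psi=(J/\epsilon)w*\phi+\chi$ with $\|\chi\|^2=o(N)$, and $\hat w\to1$ for $k=O(\rho)$. Since $(J/\epsilon)^2p/2=Z$, Eq. (26) gives (6). This completes the proof of (C). The step lies at $\pi\rho$, twice the free Fermi momentum, and its height falls from 1 to 1/2 as $J$ grows. The spinless behavior seen in Ref. [3] thus extends in the dilute limit down to couplings of order $\rho^2$.

The scope of these results should be stated. Alignment is proved over any fixed number of interelectron spacings as $\rho\to0$. We have not proved infinite-range order, or the exact value $S=(L-N)/2$, at fixed positive density. The step in (6) is resolved on the scale $\rho$, so it is compatible with a Luttinger-liquid singularity on finer scales. We also do not know whether $g_c$ equals $8\pi^2/3$, the value at which long spirals first lower the energy.

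In conclusion, ferromagnetic correlations in the dilute Kondo chain set in at $J=g_ct\rho^2$, with $26.3<g_c<39.5$. Above this line the ground state is asymptotically an aligned, spinless Fermi gas of polarons, with effective hopping $Zt$ and a momentum step of height $Z$. Below it, at any fixed positive $J/(t\rho^2)$, the spins twist on the scale of the electron spacing and the total spin is extensively reduced.

---

[1] S. Doniach, Physica B **91**, 231 (1977); H. Tsunetsugu, M. Sigrist and K. Ueda, Rev. Mod. Phys. **69**, 809 (1997).

[2] M. Troyer and D. Würtz, Phys. Rev. B **47**, 2886 (1993); H. Tsunetsugu, M. Sigrist and K. Ueda, Phys. Rev. B **47**, 8345 (1993).

[3] S. Moukouri and L. G. Caron, arXiv:cond-mat/9510087.

[4] I. P. McCulloch, A. Juozapavicius, A. Rosengren and M. Gulácsi, Phys. Rev. B **65**, 052410 (2002); R. Peters and N. Kawakami, arXiv:1207.6835.

[5] G. Honner and M. Gulácsi, arXiv:cond-mat/9802164.

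[6] M. Sigrist, H. Tsunetsugu, K. Ueda and T. M. Rice, Phys. Rev. B **46**, 13838 (1992).

[7] T. Yanagisawa and K. Harigaya, Phys. Rev. B **50**, 9577 (1994).

[8] M. Sigrist, H. Tsunetsugu and K. Ueda, Phys. Rev. Lett. **67**, 2211 (1991).

[9] B. S. Shastry and D. C. Mattis, Phys. Rev. B **24**, 5340 (1981).

[10] S. Smerat, U. Schollwöck, I. P. McCulloch and H. Schoeller, Phys. Rev. B **79**, 235107 (2009).

[11] J. Quastel, Commun. Pure Appl. Math. **45**, 623 (1992).

[12] M. Girardeau, J. Math. Phys. **1**, 516 (1960); J. Agerskov, R. Reuvers and J. P. Solovej, arXiv:2203.17183 and arXiv:2509.00536.

[13] P. Li and S.-T. Yau, Commun. Math. Phys. **88**, 309 (1983).

[14] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[15] M. Hamada and H. Shimahara, Phys. Rev. B **51**, 3027 (1995); S. Minami and H. Kawamura, arXiv:1409.0962.

[16] I. M. Gelfand and A. M. Yaglom, J. Math. Phys. **1**, 48 (1960); R. Forman, Invent. Math. **88**, 447 (1987).

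[17] E. H. Lieb and W. Thirring, in *Studies in Mathematical Physics* (Princeton University Press, 1976), p. 269.
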